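\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\ok}{\rule{4pt}{6pt}}
\newcommand{\step}{\smallskip\noindent$\blacktriangleright$ }
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\BO}{\mathcal{B}\otimes\mathcal{O}(\mathbb{F})}
\newcommand{\wW}{\widetilde{W}}
\newcommand{\mrp}{$\mathfrak{M}$rp}

\begin{document}
\title{Martingale representation after a random time:\\ a local deflator condition and its sharpness}
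\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $\ff$ be a filtration with the martingale representation property and let $\GG$ be its progressive enlargement with a random time $\tau$. We prove that the property holds in $\GG$ after $\tau$ as soon as the $\ff$-martingales can be deflated on some right neighbourhood of each later stopping time. This condition is necessary and sufficient for the property to be stable under a natural family of perturbations of the model. The $(\mathcal H')$ hypothesis alone is not sufficient: any separable filtration can appear after $\tau$ in an enlarged Brownian filtration which satisfies it.

\smallskip
\noindent\textbf{Key words.} Progressive enlargement of filtration, martingale representation property, supermartingale deflator, optional splitting formula, $(\mathcal H')$ hypothesis.

\smallskip
\noindent\textbf{MSC class.} 60G07, 60G44, 91G40.

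\section{Introduction}

Suppose that a local martingale $W$ represents all the local martingales of a filtration $\ff$, and enlarge $\ff$ progressively with a random time $\tau$ into a filtration $\GG$. One would like to know if the $\GG$-martingale part $\wW$ of $W$ still represents the local martingales of $\GG$, apart from the risk carried by $\tau$ itself. In default risk modeling, this is the question of the completeness of the defaultable market.

On $[0,\tau]$ the martingales of $\GG$ are well understood for an arbitrary $\tau$ (cf.\ \cite{JS,AJR,CDV}). On $(\tau,\infty)$, the known results require a special structure. Honest times are treated in \cite{Barlow,Jeulin} and, for a general $\ff$, by Choulli and Alharbi \cite{CA}, who point out that the case of a general random time is open. The immersion condition is used in \cite{Kusuoka}. Jacod's hypothesis \cite{Jacod85} is used in \cite{CJZ} in its equivalence form, and by Fontana \cite{Fontana}, for initial enlargements, in its absolute continuity form. Point process filtrations are considered in \cite{DJ}. The closest work to ours is that of Jeanblanc and Song \cite{JS}. They assume the $(\mathcal H')$ hypothesis and the $s\mathcal H$-measure condition: $(\tau,\infty)$ is covered by open intervals, ending at $\ff$-stopping times, on each of which an equivalent probability turns the $\ff$-martingales into $\GG$-martingales. Song \cite{Song} derives the optional splitting formula from a covering condition of the same kind.

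Two questions arise. Can the $s\mathcal H$-measure condition simply be removed? If not, what is the right condition? This paper answers both. The main results are Theorem \ref{main}, Theorem \ref{exact}, Theorem \ref{stable} and Theorem \ref{model}.

The condition that we propose, called (D), asks for a supermartingale deflator immediately to the right of each stopping time $S>\tau$. The deflator may vanish at an arbitrary later $\GG$-stopping time, and nothing is required to the left of $S$. We show in Section \ref{after} that (D) implies the representation property after $\tau$, for any $\ff$, with or without jumps. The $(\mathcal H')$ hypothesis is not needed; only $W$ has to be a $\GG$-semimartingale. We also show that, when deflators exist outside a countable set of times, the representation property is equivalent to the optional splitting formula. Section \ref{whole} gives the consequences on $\mathbb R_+$. In Section \ref{necessity} we prove a converse: (D) holds if and only if the representation property survives when the information carried by $\tau$ is allowed to expire at a stopping time.

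It is checked in Section \ref{examples} that (D) follows from the $s\mathcal H$-measure condition, from Jacod's absolute continuity hypothesis, and from the honesty or the thinness of $\tau$. For a continuous $W$, (D) means that the drift is square integrable to the right of each stopping time $S>\tau$. This is the condition which excludes the immediate arbitrages of \cite{DS}. Deflators have been used in enlarged filtrations to study arbitrage (cf.\ \cite{AFK}), and square integrable drifts are related to absolute continuity in \cite{ADI}. Our use of them rests on the fact that several deflators can be combined along a partition without any gain of mass (Lemma \ref{key}).

The first question has a negative answer, given in Section \ref{counter}. In the known example of Barlow \cite{Barlow}, an extra martingale is created at the time $\tau$ itself. We construct Brownian models which satisfy $(\mathcal H')$ and $\G_\tau=\G_{\tau-}$, and in which an arbitrary separable filtration appears strictly after $\tau$. The drift can be taken as close to square integrable as one wishes. These models also show the limit of our results. Condition (D) is not necessary for one given model, and no condition on the Az\'ema supermartingale and the drift operator can be both necessary and sufficient.

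\section{Preliminary results}

\subsection{The representation property after $\tau$}

Let $(\Omega,\mathcal A,\Q)$ be a probability space with a filtration $\ff$ satisfying the usual conditions, and let $\tau$ be a random variable in $[0,\infty]$. The filtration $\GG$ is the augmentation of $\cap_{s>t}(\F_s\vee\sigma(\tau\wedge s))$, $t\ge0$. Expectations are written $\Q[\cdot]$ and stochastic integrals $J\cdot X$. The process $X$ stopped at $T$ (resp.\ strictly before $T$) is $X^T$ (resp.\ $X^{T-}$). The optional and predictable $\sigma$-algebras are $\mathcal O(\cdot)$ and $\mathcal P(\cdot)$, and $\B$ is the Borel $\sigma$-algebra of $[0,\infty]$. For a bounded $\zeta\in\F_\infty$, $m(\zeta)$ is the c\`adl\`ag martingale $\Q[\zeta|\F_t]$, $0\le t\le\infty$. Stopping times refer to $\GG$ unless otherwise stated. We write $T\succ S$ if $T\ge S$ and $T>S$ on $\{S<\infty\}$. The general theory is used as in \cite{HWY}.

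\begin{assumption}\label{A}
(i) $W$ is a $d$-dimensional $\ff$-local martingale with $W_0=0$, and every $\ff$-local martingale $X$ has the form $X_0+J\cdot W$.

(ii) $W$ is a $\GG$-semimartingale.
\end{assumption}

Part (ii) is weaker than the $(\mathcal H')$ hypothesis, which requires the same of all $\ff$-local martingales. It concerns only $W-W^\tau$, since $W^\tau$ is always a $\GG$-semimartingale \cite{Jeulin}. The semimartingale $W$ is special in $\GG$, with canonical decomposition $W=\wW+\Gamma(W)$.

We say that \emph{\mrp\ holds after $\tau$} if every $\GG$-local martingale vanishing on $[0,\tau]$ is a stochastic integral with respect to $\wW$. Let $\mathcal N$ be the space of the bounded $\GG$-martingales $N$ which vanish on $[0,\tau]$ and for which $[N,W]$ is a $\GG$-local martingale.

\begin{Lemma}\label{orth}
Under Assumption \ref{A}, \mrp\ holds after $\tau$ if and only if $\mathcal N=\{0\}$.
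\end{Lemma}

\proof By Yoeurp's lemma $[N,\Gamma(W)]$ is a local martingale, so $W$ may be replaced by $\wW$ in the definition of $\mathcal N$. A multi-dimensional local martingale has the representation property if and only if no nonzero bounded martingale starting at $0$ is orthogonal to its components \cite[(4.12), (4.67)]{Jacod79}. Apply this to $\wW-\wW^\tau$ in the filtration $(\G_{\tau\vee t})_{t\ge0}$. \ok

\smallskip
We will use three standard facts.
\begin{itemize}
\item[(F1)] $\G_{t-}\subset\sigma(\tau)\vee\F_t$ up to null sets. On $(\tau,\infty)$, the $\GG$-predictable processes are the processes $V(\tau)$, where $V$ is $\B\otimes\mathcal P(\ff)$-measurable \cite[Lemme (4.4)]{Jeulin}.
\item[(F2)] If $X=X_0+J\cdot W$ in $\ff$, then $\Delta X=J^\top\Delta W$ and $\ind_{\{|J|\le n\}}\cdot X=(J\ind_{\{|J|\le n\}})\cdot W$. The last integral has a bounded integrand, so it is the same in $\ff$ and in $\GG$.
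\item[(F3)] Up to evanescent sets, an optional $\sigma$-algebra is generated by the predictable processes and the jumps of the martingales. Indeed, for a stopping time $T$, $\ind_{[T,\infty)}$ is the sum of a martingale and a predictable process.
\end{itemize}

\subsection{Deflators}

Let $\mathcal X$ be the set of the bounded non negative $\ff$-martingales.

\begin{definition}
Let $S\ge\tau$ be a stopping time. A \emph{deflator at $S$} is a non negative c\`adl\`ag $\GG$-adapted process $Y$, equal to $1$ on $[0,S]$, such that $YX-X^S$ is a $\GG$-supermartingale for every $X\in\mathcal X$. Its \emph{lifetime} is $\ell(Y)=\inf\{t:Y_t=0\}$.
\end{definition}

In other words, $YX$ is a supermartingale from $S$ on. By right-continuity, $\ell(Y)\succ S$. Here is our main condition.

\medskip
\noindent\textbf{Condition (D).} Every stopping time $S\succ\tau$ has a deflator.
\medskip

The following remarks are immediate. As $YX-X^S$ is bounded below, it is enough that it be a local supermartingale. If $Y$ is a deflator at $S$ and $T\succ S$, then so is $Y\ind_{[0,T)}$. The normalization $Y_S=1$ can be obtained by division whenever $Y_S>0$. Finally, a deflator can be constructed separately on each set of a countable $\G_S$-measurable partition.

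\subsection{Elementary variables}

A function $\Phi$ on $[0,\infty]\times\Omega$ is \emph{elementary of horizon $t$} if $\Phi(u,\cdot)=\sum_i\ind_{C_i}(u)\eta_i$, where $(C_i)$ is a finite Borel partition and the $\eta_i\in\F_t$ take values in $[0,1]$. We set $m(\Phi)=\sum_i\ind_{C_i}(u)m(\eta_i)$, which is $\BO$-measurable. Inside probabilistic formulas, $\Phi$ and $m(\Phi)$ are evaluated at $u=\tau$.

\begin{Lemma}\label{key}
Let $t>0$ and let $S\ge\tau$ be a stopping time.

(a) If $\xi^1,\dots,\xi^p\in\G_{t-}$ are non negative with sum $1$, there exist elementary functions $\Phi^l_n$ of horizon $t$ such that $\sum_l\Phi_n^l\equiv1$ on $[0,\infty]\times\Omega$ and $\Phi_n^l\to\xi^l$ almost surely.

(b) If $Y$ is a deflator at $S$ and $\Phi$ is elementary of horizon $t$, then $\Q[Y_t\Phi|\G_S]\le m(\Phi)_S$ on $\{S\le t\}$.

(c) If $Y^1,\dots,Y^p$ are deflators at $S$ and $B_1,\dots,B_p\in\G_{t-}$ form a partition, then
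$$\Q\Big[\ind_{\{S\le t\}}\sum_l\ind_{B_l}Y^l_t\Big]\le1.$$
\end{Lemma}

\proof (a) Take increasing finite partitions $(C_i^n)_i$ which generate $\B$. Put $\eta_i=\Q[\xi^l\ind_{C^n_i}(\tau)|\F_t]/\Q[\tau\in C^n_i|\F_t]$, with $0/0=1/p$. Then $\Phi_n^l$ is the conditional expectation of $\xi^l$ given $\F_t$ and the cell containing $\tau$. Conclude by (F1) and martingale convergence.

(b) Apply optional stopping to $Ym(\eta_i)$, noting that $\ind_{C_i}(\tau)\in\G_S$.

(c) Apply (a) to $\xi^l=\ind_{B_l}$. By (b),
$$\Q\Big[\ind_{\{S\le t\}}\sum_lY_t^l\Phi_n^l\Big]\le\Q\Big[\ind_{\{S\le t\}}\sum_lm(\Phi^l_n)_S\Big]\le1,$$
and Fatou's lemma gives the result. \ok

\section{\mrp\ after the random time}\label{after}

We treat the jumps and the continuous part of an element of $\mathcal N$ separately.

\subsection{The optional splitting formula}

Following \cite{Song}, we say that the \emph{splitting formula holds after $\tau$} if every $\GG$-optional process is indistinguishable on $(\tau,\infty)$ from $\overline V(\tau)$, for some $\BO$-measurable $\overline V$. Under Assumption \ref{A} (i), by (F1)--(F3), this is the same as saying that every $\GG$-optional process has on $(\tau,\infty)$ the form
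\begin{equation}\label{g}
g(\omega,t,\Delta W_t(\omega)),\qquad g\in\mathcal P(\GG)\otimes\B(\mathbb R^d).
\end{equation}

\begin{Lemma}\label{split}
Let $V$ be a c\`adl\`ag $\GG$-adapted process with values in $[0,1]$. There exists a $\BO$-measurable $\overline V$ such that $\overline V(\tau)_S=V_S$ on $\{S<\infty\}$, for every stopping time $S\ge\tau$ which has a deflator. Consequently, (D) implies the splitting formula after $\tau$.
\end{Lemma}

\proof For each dyadic $t>0$, choose elementary functions $\Phi_n^t$ of horizon $t$ which converge almost surely to $V_{t-}$. Let $t_k(r)=2^{-k}(\lfloor2^kr\rfloor+1)$ and
$$V^t=\liminf_nm(\Phi_n^t),\qquad \overline V_r=\liminf_kV_r^{t_k(r)}.$$
These functions are $\BO$-measurable and do not depend on $S$.

Let $Y$ be a deflator at $S$. Apply Lemma \ref{key} (b) to $\Phi_n^t$ and to $1-\Phi_n^t$. By Fatou's lemma, on $\{S\le t\}$,
$$\Q[Y_tV_{t-}|\G_S]\le V^t(\tau)_S\le1-\Q[Y_t(1-V_{t-})|\G_S].$$
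We may substitute $t=t_k(S)$, which is $\G_S$-measurable and takes countably many values. As $k\to\infty$, $t_k(S)$ tends to $S$ from strictly above, so that $Y_{t_k(S)}\to1$ and $V_{t_k(S)-}\to V_S$. A second application of Fatou's lemma shows that the left-hand side has lower limit at least $V_S$, and the right-hand side has upper limit at most $V_S$. Hence $\overline V(\tau)_S=V_S$.

Under (D), the optional set $\{\overline V(\tau)\ne V\}\cap(\tau,\infty)$ is therefore evanescent, by the section theorem. The monotone class theorem extends the formula to all optional processes. \ok

\subsection{The jumps}

\begin{Lemma}\label{jumps}
Suppose Assumption \ref{A} and the splitting formula after $\tau$. Then every $N\in\mathcal N$ is continuous.
\end{Lemma}

\proof Write $\Delta N$ in the form (\ref{g}), with $g$ bounded and null on $[0,\tau]$.

\step Let $\varepsilon>0$ and let $D\subset\{|x|>\varepsilon\}$ be a Borel set. Let $A$ be the $\ff$-compensator of $\sum_{s\le\cdot}\ind_D(\Delta W_s)$, and write $X=\sum_{s\le\cdot}\ind_D(\Delta W_s)-A=J\cdot W$. By (F2),
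$$\ind_{\{|J|\le n\}}\cdot[N,X]=(J\ind_{\{|J|\le n\}})\cdot[N,W]$$
is a $\GG$-local martingale. So is $[N,A]$, by Yoeurp's lemma. Hence the integral of $\ind_{\{|J|\le n\}}$ against $\sum_{s\le\cdot}\Delta N_s\ind_D(\Delta W_s)$ is a local martingale.

Stop this process at the $k$-th time $T_k$ at which $|\Delta W|>\varepsilon$. Its variation is then bounded uniformly in $n$. Letting $n\to\infty$, we get, for any bounded $\GG$-predictable $K$,
$$\Q\Big[\sum_{s\le T_k}\Delta N_s\,K_s\ind_D(\Delta W_s)\Big]=0.$$
By the monotone class theorem, $K\ind_D(\Delta W)$ can be replaced by $g(\cdot,\Delta W)\ind_{\{|\Delta W|>\varepsilon\}}$, which equals $\Delta N\ind_{\{|\Delta W|>\varepsilon\}}$. It follows that $\Delta N=0$ on $\{\Delta W\ne0\}$.

\step Thus $\Delta N=g^0\ind_{\{\Delta W=0\}}$, where $g^0=g(\cdot,0)$ is predictable. The predictable set $\{g^0\neq0\}$ is contained in the thin set $\{\Delta N\ne0\}\cup\{\Delta W\ne0\}$. It is therefore a countable union of graphs of predictable times. At such a time $T$, on $\{T<\infty\}$,
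$$0=\Q[\Delta N_T|\G_{T-}]=g^0_T\,\Q[\Delta W_T=0|\G_{T-}].$$
So $\Delta W_T\neq0$ almost surely, and $\Delta N_T=0$. \ok

\subsection{The continuous part}

\begin{Lemma}\label{cont}
Suppose Assumption \ref{A}. Let $Y$ be a deflator at $S\ge\tau$. A continuous $\GG$-local martingale $N$ such that $[N,W]=0$ is constant on $[S,\ell(Y))$.
\end{Lemma}

\proof Let $0<\varepsilon<1$ and $T=\inf\{t:Y_t\le\varepsilon\}$. Since $T\uparrow\ell(Y)$ as $\varepsilon\downarrow0$, it is enough to consider $[S,T)$. We replace $Y$ by $Y\ind_{[0,T)}$ and $N$ by $N^T-N^S$. The idea is that a nonzero $N$ would produce too many deflators for Lemma \ref{key} (c).

\step Let $X=X_0+J\cdot W\in\mathcal X$ and $U=YX-X^S$. We claim that
\begin{equation}\label{NU}
[N,U]=X_-\cdot[N,Y].
\end{equation}
As $Y^{T-}\ge\varepsilon$, the process
$$X':=X^{T-}-X^S=U^{T-}/Y^{T-}+X_S\ind_{[S,\infty)}(1/Y^{T-}-1)$$
is a $\GG$-semimartingale. For a bounded $\ff$-predictable $K$, we have $K\cdot X'=(K\cdot X)^{T-}-(K\cdot X)^S$, with the left integral taken in $\GG$ and the right ones in $\ff$. Indeed this is clear for simple $K$, and it extends by the monotone class and dominated convergence theorems.

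With $K=\ind_{\{|J|\le n\}}$, (F2) and $[N,W]=0$ give $K\cdot[N,X']=0$. So $[N,X']=0$. Now (\ref{NU}) follows from the identity $U=YX'+X_S\ind_{[S,\infty)}(Y-1)$.

\step Set $N'=N-(\ind_{(S,T]}/Y_-)\cdot[N,Y]$. For a deterministic step function $h$, consider the continuous process
$$E^h=\exp\Big(h\cdot N'-\tfrac12h^2\cdot\langle N\rangle\Big).$$
By integration by parts and (\ref{NU}), on $(S,\infty)$,
$$d(E^hYX)=E^h\,dU+hE^hY_-X_-\,dN'+hE^hX_-\,d[N,Y]=E^h\,dU+hE^hY_-X_-\,dN.$$
This is the differential of a local supermartingale. Hence $E^hY$ is a deflator at $S$.

\step Fix $t$ and a subdivision $0=t_0<\dots<t_p=t$. For $e\in\{-1,1\}^p$, let $h^e=\sum_ie_i\ind_{(t_{i-1},t_i]}$. Let $B_e$ be the event that $N'_{t_i}-N'_{t_{i-1}}$ has sign $e_i$ for all $i$, where $0$ counts as positive. Since $N'$ is continuous, $B_e\in\G_{t-}$. Lemma \ref{key} (c), applied to the deflators $E^{h^e}Y$, gives
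$$\Q\Big[\ind_{\{S\le t\}}Y_t\exp\Big(\sum_i|N'_{t_i}-N'_{t_{i-1}}|-\tfrac12\langle N\rangle_t\Big)\Big]\le1.$$
Along the dyadic subdivisions, monotone convergence shows that $N'$ has finite variation on $[0,t]$, almost surely on $\{S\le t<T\}$. On this event its quadratic variation $\langle N\rangle_t$ vanishes. As $t$ is arbitrary, the lemma is proved. \ok

\subsection{The main theorems}

\begin{Theorem}\label{main}
Suppose Assumption \ref{A} and Condition (D). Then the splitting formula and \mrp\ hold after $\tau$.
\end{Theorem}

\proof The splitting formula is given by Lemma \ref{split}. Let $N\in\mathcal N$. By Lemma \ref{jumps}, $N$ is continuous, so that the local martingale $[N,W]$ is null.

For $s>0$, let $S=\inf\{t\ge\tau+s:N_t\ne N_{\tau+s}\}$. This stopping time has a deflator. By Lemma \ref{cont}, on $\{S<\infty\}$ the process $N$ stays equal to $N_S=N_{\tau+s}$ for a while after $S$. Therefore $S=\infty$. Letting $s\downarrow0$ we obtain $N=0$, and Lemma \ref{orth} applies. \ok

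\smallskip
When (D) fails, the same lemmas give an exact criterion.

\begin{Theorem}\label{exact}
Suppose Assumption \ref{A}.

(a) \mrp\ holds after $\tau$ if and only if the splitting formula holds after $\tau$ and $\mathcal N$ has no nonzero continuous element.

(b) Suppose that there exist stopping times $S_j\ge\tau$ with deflators $Y^j$, $j\ge1$, such that the set $(\tau,\infty)\setminus\cup_j[S_j,\ell(Y^j))$ is almost surely countable. Then \mrp\ holds after $\tau$ if and only if the splitting formula holds after $\tau$.
\end{Theorem}

\proof (a) The sufficiency follows from Lemmas \ref{orth} and \ref{jumps}. Conversely, under \mrp\ we have $\mathcal N=\{0\}$. Moreover, on $(\tau,\infty)$ the jumps of any $\GG$-martingale can be written $K^\top(\Delta W-\Delta\Gamma(W))$ with $K$ predictable. By (F3), all optional processes then have the form (\ref{g}).

(b) If $N\in\mathcal N$ is continuous, Lemma \ref{cont} shows that the diffuse measure $d\langle N\rangle$ is carried by a countable set. Hence $N=0$, and (a) applies. \ok

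\section{\mrp\ on $\mathbb R_+$ and the $\sigma$-algebra $\G_\tau$}\label{whole}

Let $L$ be the process $\ind_{\{\tau>0\}}\ind_{[\tau,\infty)}$ minus its $\GG$-compensator, and let $\Omega_\tau=\{0<\tau<\infty\}$. The next result extends \cite[Theorems 5.1 and 5.2]{JS}.

\begin{Theorem}\label{global}
Suppose Assumption \ref{A} (i), the $(\mathcal H')$ hypothesis and (D). The following are equivalent:

(i) $(\wW,L)$ has the representation property in $\GG$, and $\ind_{\Omega_\tau}W_\tau\in\G_{\tau-}$;

(ii) $\G_\tau$ and $\G_{\tau-}$ have the same trace on $\Omega_\tau$.

\noindent If in addition the restriction of $\tau$ to $\{\tau>0\}$ has a deflator, they are equivalent to the single condition $\ind_{\Omega_\tau}W_\tau\in\G_{\tau-}$.
\end{Theorem}

\proof Under Assumption \ref{A} (i) and $(\mathcal H')$, \cite[Theorem 3.2]{JS} states the equivalence of (i) and (ii) with $(\wW,L)$ and $\GG$ stopped at $\tau$. Theorem \ref{main} supplies the part after $\tau$.

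For the last assertion, suppose $\ind_{\Omega_\tau}W_\tau\in\G_{\tau-}$ and let $\xi\in\G_\tau$ take values in $[0,1]$. Apply Lemma \ref{split} to $V=\xi\ind_{[\tau,\infty)}$. On $\Omega_\tau$, the variable $\xi$ is obtained by countable operations from $\tau$ and from variables $m(\eta)_\tau=m(\eta)_{\tau-}+J_\tau^\top\Delta W_\tau$, with $J$ predictable. All of them are $\G_{\tau-}$-measurable on $\Omega_\tau$. \ok

\section{Necessity of the deflator condition}\label{necessity}

All the above notions depend only on the law $\widehat\Q$ of $(\tau,\omega)$ on the space $([0,\infty]\times\Omega,\B\otimes\F_\infty)$. We now work on this space, with $\tau$ the first coordinate. Any probability on it with $\Omega$-marginal $\Q$ is a model for $\tau$ over the same filtration $\ff$.

Fix a stopping time $S\succ\tau$. We define a measure which follows the given model up to $S$, and under which $\ff$ then evolves regardless of $\tau$. Add a coordinate $\rho\in[0,\infty]$ and let $\Q^\sharp$ be the probability on $[0,\infty]^2\times\Omega$ such that
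\begin{equation}\label{sharp}
\Q^\sharp[f(\tau,\rho)\zeta]=\widehat\Q[f(\tau,S)\,m(\zeta)_S]
\end{equation}
for $f$ bounded Borel and $\zeta\in\F_\infty$ bounded. This probability exists. For $f\ge0$, the right-hand side is, as a function of $\zeta$, a measure absolutely continuous with respect to $\Q$. Its density is positive and $\sigma$-additive in $f$, so it is given by a kernel from $\Omega$ to $[0,\infty]^2$.

Let $a$ be the total mass of this kernel, and let $\Q^S$ be the $(\tau,\omega)$-marginal of $\Q^\sharp$. The measure
$$\overline\Q{}^S=(1+a)^{-1}(\widehat\Q+\Q^S)$$
has $\Omega$-marginal $\Q$, so it is a model. For $S=\infty$ it is the original one. If $\tau<s$ and $S=s$ is a constant, it is obtained by tossing a fair coin and, on heads, replacing $\tau$ by a copy with the same $\F_s$-conditional law, conditionally independent of $\F_\infty$ given $\F_s$.

\begin{Theorem}\label{stable}
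Suppose Assumption \ref{A}. The following are equivalent:

(1) Condition (D) holds.

(2) For every stopping time $S\succ\tau$, under $\overline\Q{}^S$, $W$ is a $\GG$-semimartingale and \mrp\ holds after $\tau$.
\end{Theorem}

\proof Fix $S\succ\tau$. Let $\mathbb P=\frac12(\widehat\Q+\Q^S)$, which is equivalent to $\overline\Q{}^S$. Let $\mathbb H=(\mathcal H_t)$ be the usual $\mathbb P$-augmentation of $(\B\otimes\F_t)$; from $\tau$ on, it coincides with $\GG$. Denote by $z,z'$ the $\mathbb H$-density processes of $\widehat\Q,\Q^S$ with respect to $\mathbb P$, so that $z+z'=2$.

\step \emph{Two properties of $\Q^\sharp$.} By (\ref{sharp}) and the monotone class theorem,
$$\Q^\sharp[g(\tau)\Xi_\rho]=\widehat\Q[g(\tau)({}^o\Xi)_S]$$
for any bounded $\F_\infty\otimes\B$-measurable process $\Xi$ with $\ff$-optional projection ${}^o\Xi$ (we put ${}^o\Xi_\infty=\Xi_\infty$). Consequently
\begin{equation}\label{R1}
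\Q^\sharp[V_\rho]=\widehat\Q[V_S]
\end{equation}
for every bounded $V\in\BO$, extended by any bounded $V_\infty\in\B\otimes\F_\infty$. Taking $V=\ind_B\ind_{[t',\infty]}$ and letting $t'\downarrow t$, we get
\begin{equation}\label{R2}
\Q^\sharp[B,\ t<\rho]=\widehat\Q[B,\ t<S],\qquad B\in\mathcal H_t.
\end{equation}

Next, let $X$ be a bounded $\ff$-martingale, $r<t$, and $\eta\in\F_r$ bounded. The martingale $m(\eta(X_t-X_r))$ vanishes on $[0,r]$. Thus $\Q^\sharp[f(\tau,\rho)\ind_{\{\rho\le r\}}\eta(X_t-X_r)]=0$. Approximating $\rho$ from above by dyadic times, we see that $X-X^\rho$ is a $\Q^\sharp$-martingale in the filtration $\ff$ initially enlarged with $(\tau,\rho)$.

\step \emph{Identification of $\rho$.} Under either (1) or (2), the splitting formula holds for $\widehat\Q$. Use Lemma \ref{split} in the first case, and Theorem \ref{exact} (a) with $S=\infty$ in the second. Let $V\in\BO$, null on $[0,\tau]$, be $\widehat\Q$-indistinguishable from $\ind_{[S]}$. The d\'ebut $S'$ of $\{V=1\}$ is an $\mathbb H$-stopping time, and $S'=S$ $\widehat\Q$-almost surely.

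By (\ref{R1}), $V_\rho=1$ $\Q^\sharp$-almost surely on $\{\rho<\infty\}$, so $S'\le\rho$. By (\ref{R2}) with $B=\{S'\le t\}$, we also have $S'\ge\rho$. From now on we take $S'$ as our version of $S$. Then $\rho=S$ $\Q^\sharp$-almost surely, and the first step gives
\begin{equation}\label{zz}
z=z'=1\mbox{ on }[0,S),\qquad z'X\mbox{ is a $\mathbb P$-martingale from $S$ on, for }X\in\mathcal X.
\end{equation}

\step \emph{(2) implies (1).} By Theorem \ref{exact} (a), the splitting formula holds under $\mathbb P$. For a bounded $\xi\in\mathcal H_S$, apply it to $\xi\ind_{[S]}$. Formula (\ref{R1}) gives $\Q^S[\xi;S<\infty]=\widehat\Q[\xi;S<\infty]$. Hence $z_S=z'_S=1$ on $\{S<\infty\}$. By (\ref{zz}), $z'X/z$ is a $\widehat\Q$-supermartingale from $S$ on, for every $X\in\mathcal X$. So $z'/z$ is a deflator at $S$.

\step \emph{(1) implies (2).} By (\ref{R2}), $\Q^S=\widehat\Q$ on $\mathcal H_{S-}$. Elementary integrals against $W^{S-}-W^\tau$ are $\mathcal H_{S-}$-measurable. By the Bichteler--Dellacherie theorem, this process is therefore a $\Q^S$-semimartingale. So is $W-W^S$, by the first step, because $W$ is the sum of a locally bounded $\ff$-local martingale and a process with finite variation. Thus $W-W^\tau$ is a semimartingale under $\widehat\Q$ and under $\Q^S$, hence under $\mathbb P$ and $\overline\Q{}^S$.

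Let $T\succ\tau$ be an $\mathbb H$-stopping time and let $Y$ be a $\widehat\Q$-deflator at $T$. On $[T,\infty)$, put
$$\overline Y=zY+z'\ind_{\{S\le T\}},$$
with $zY=0$ where $z=0$. By Bayes' formula and (\ref{zz}), $\overline YX$ is a $\mathbb P$-supermartingale from $T$ on, for all $X\in\mathcal X$. Moreover $\overline Y_T=1$ on $\{T<S\}$ and $\overline Y_T=2$ on $\{S\le T<\infty\}$. Multiplying by the density process of $\mathbb P$ with respect to $\overline\Q{}^S$ and normalizing, we obtain a $\overline\Q{}^S$-deflator at $T$. So (D) holds under $\overline\Q{}^S$, and Theorem \ref{main} applies. \ok

\section{Examples}\label{examples}

\subsection{The case of the $s\mathcal H$-measure condition}

The condition of \cite[Theorem 4.2]{JS} provides stopping times $S_j\ge\tau$ and $T_j$, with $(\tau,\infty)=\cup_j(S_j,T_j)$, and probabilities $\Q_j$ equivalent to $\Q$. By \cite[Proposition 4.1 (5)]{JS}, the process $X^{S_j\vee T_j}-X^{S_j}$ is a $(\Q_j,\GG)$-martingale for every $X\in\mathcal X$.

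Let $\eta^j$ be the $\GG$-density process of $\Q_j$, and let $S\succ\tau$. The events $\{S_j<S<T_j\}\in\G_S$ cover $\{S<\infty\}$. On the $j$-th one, $(\eta^j/\eta^j_S)\ind_{[S,T_j)}$ defines a deflator at $S$. So (D) holds, and Theorem \ref{main} contains \cite[Theorem 4.2]{JS}. In particular, it covers the immersion case and the evolution model treated there.

\subsection{The case of dominated conditional laws}

Let $\pi_t$ be a regular conditional law of $\tau$ given $\F_t$.

\begin{pro}
Suppose that, for all rationals $0<s<t$, almost surely $\pi_t\ll\pi_s$ on $[0,s)$. Then (D) holds.
\end{pro}

\proof Fix $s$ and let $\nu(du,d\omega)=\ind_{\{u<s\}}\pi_s(\omega,du)\Q(d\omega)$. For rational $t\ge s$, the measure $\ind_{\{u<s\}}\widehat\Q$ has a density $q_t$ with respect to $\nu$ on $\B\otimes\F_t$. The process $q$ and every $X\in\mathcal X$ are $\nu$-martingales in this filtration. For rationals $s\le r<t$ and $0\le\Phi\in\B\otimes\F_r$,
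$$\widehat\Q[\Phi X_t/q_t;\tau<s]=\nu[\Phi X_t;q_t>0]\le\nu[\Phi X_t;q_r>0]=\widehat\Q[\Phi X_r/q_r;\tau<s].$$
On $\{\tau<s\}$, let $Y^s$ be the right-continuous regularization of $1/q(\tau)$ on $[s,\infty)$. Then $Y^sX$ is a $\GG$-supermartingale from $s$ on. Also $Y^s>0$, since $q$ is bounded on bounded intervals, $\nu$-almost everywhere and hence almost surely on $\{\tau<s\}$. For $S\succ\tau$, use $Y^s/Y^s_S$ on $\{\tau<s\le S\}$. \ok

\smallskip
The hypothesis holds under Jacod's condition $\pi_t\ll\Q[\tau\in\cdot]$, because the density martingales are absorbed at $0$. It holds for honest times and for the thin times of \cite{ACJ}. In these two cases, on $\{\tau<s\}$, $\tau$ equals one of countably many $\F_s$-measurable variables, and the mass of each of these atoms is a non negative martingale on $[s,\infty)$.

\subsection{The case of a continuous driving process}

\begin{pro}\label{energy}
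Suppose Assumption \ref{A} with $W$ continuous. A stopping time $S\ge\tau$ has a deflator if and only if there exist a stopping time $T\succ S$ and a $\GG$-predictable process $\alpha$ such that, on $\{S<\infty\}$,
$$d\Gamma(W)=d\langle W\rangle\alpha\ \mbox{ on }(S,T],\qquad\int_S^T\alpha^\top d\langle W\rangle\alpha<\infty.$$
\end{pro}

\proof Suppose that $T$ and $\alpha$ exist, and let $X=X_0+J\cdot W\in\mathcal X$. By the Kunita--Watanabe inequality, $J\ind_{(S,T]}$ is integrable with respect to $\wW$ and to $\Gamma(W)$. By (F2), $dX=J^\top(d\wW+d\langle W\rangle\alpha)$ on $(S,T]$. It\^o's formula shows that $\mathcal E(-\alpha\ind_{(S,T]}\cdot\wW)\ind_{[0,T)}$ is a deflator at $S$.

Conversely, let $Y$ be a deflator at $S$ and $T=\inf\{t:Y_t\le\frac12\}\wedge(S+1)$. On $(S,T]$, write $dY=Y_-(dM-dA)$, with $M$ a local martingale and $A$ predictable and increasing. Take for $X$ the exponential $\mathcal E(\lambda^\top W)$, with $\lambda$ a rational vector, stopped so as to be bounded. The supermartingale property of $YX$ gives
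$$\lambda^\top(d\Gamma(W)+d[M,W])\le dA.$$
As $\lambda$ is arbitrary, $d\Gamma(W)=-d[M,W]$ on $(S,T]$. The orthogonal projection of the continuous part of $-M$ on $\wW$ provides $\alpha$. \ok

\begin{Cor}\label{L2}
Suppose Assumption \ref{A} with $W$ continuous and $d\Gamma(W)=d\langle W\rangle\alpha$ on $(\tau,\infty)$. Suppose that, almost surely, for every $t>\tau$ there exists $\varepsilon>0$ with $\int_t^{t+\varepsilon}\alpha^\top d\langle W\rangle\alpha<\infty$. Then \mrp\ holds after $\tau$.
\end{Cor}

\begin{rem}\rm
Let $W$ be a Brownian motion and let $\tau\in(0,1)$ be a one-to-one Borel function of $W_1$. After $\tau$, $\alpha$ is the bridge drift $\ind_{\{t<1\}}(W_1-W_t)/(1-t)$, and the corollary applies. Here $(\mathcal H')$ fails \cite{JY}. The $s\mathcal H$-measure condition fails too, since $\alpha$ is not square integrable to the left of $1$. So both hypotheses of \cite[Theorem 4.2]{JS} have been strictly weakened.
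\end{rem}

\section{A model without the representation property}\label{counter}

In this section $W$ is a real Brownian motion with natural filtration $\ff$. Let $C\subset[1,\infty)$ be a non empty closed set. Let $\varphi\ge0$ be a continuous function on $\mathbb R_+$ with $\varphi(0)=0$ and $\varphi(x)=o(x^2)$ at infinity.

Let $\mathbb K=(\K_t)$ be a right-continuous filtration such that $\K_\infty$ is countably generated up to null sets. We suppose that $\mathbb K$ \emph{grows only on $C$}: it is trivial on $[0,\min C)$, and constant on $[a,b)$ for each component $(a,b)$ of $(\min C,\infty)\setminus C$. For $C=[1,\infty)$, this only means that $\mathbb K$ starts at time $1$. The space also carries a sequence of independent uniform variables. This sequence, $W$ and $\K_\infty$ are independent. Relations between $\sigma$-algebras are understood up to null sets.

\begin{Theorem}\label{model}
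There exists a random time $\tau$, uniform on $(0,1)$ and independent of $\F_1$, with the following properties.

(a) The $(\mathcal H')$ hypothesis holds, with $\Gamma(J\cdot W)=\int_0^\cdot J_s\alpha_sds$. The process $\alpha$ vanishes on $[0,1]$ and is the same for all choices of $\mathbb K$.

(b) $\Q[\int_0^\infty\varphi(|\alpha_s|)ds]<\infty$, and $\alpha$ is almost surely square integrable on each compact set disjoint from $C$.

(c) $\tau$, $\K_\infty$ and the Brownian motion $\wW$ are independent, and
$$\G_t=\sigma(\tau\wedge t)\vee\K_t\vee\F_t^{\wW},\qquad t\ge0.$$
\end{Theorem}

\proof Each bit of $\mathbb K$ will be multiplied by the signs of Brownian increments which accumulate to the right of the time when it must be revealed. Such products of signs are a classical device in the problem of exchanging suprema and intersections of $\sigma$-algebras (cf.\ \cite{vW,CY}). To obtain $(\mathcal H')$, we choose the increments at random among a large number of them, in a way that $\ff$ cannot see.

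\step \emph{The random time.} Let $D$ be a countable dense subset of $C$ which contains the left end points of the components of $(\min C,\infty)\setminus C$. Let $(q_k)_{k\ge1}$ be a sequence in $D$ taking each value infinitely often. Choose $\varepsilon_k\in\K_{q_k}$ with values $\pm1$ so that, for each $q\in D$, the sequence $(\varepsilon_k:q_k=q)$ generates $\K_q$ and repeats each of its terms infinitely often. The sets
$$I_k=(q_k,q_k+4^{-k})\setminus\bigcup_{l>k}(q_l,q_l+4^{-l})$$
are disjoint and have positive Lebesgue measure. Split $I_k$ into $n_k\ge2^k$ Borel sets $I_{k,i}$ of equal measure $\delta_k$. The integers $n_k$ will be fixed later.

From the auxiliary uniform variables, build independent $\iota_k$, uniform on $\{1,\dots,n_k\}$. Set
$$W^{k,i}=\ind_{I_{k,i}}\cdot W,\qquad U_{k,i}=\mathrm{sign}(W^{k,i}_\infty),\qquad U_k=U_{k,\iota_k},\qquad V_k=\varepsilon_kU_k.$$
Given $\sigma(\iota)\vee\K_\infty\vee\F_1$, the $U_k$ are independent fair signs, and so are the $V_k$. Therefore $(\iota_k,V_k)_{k\ge1}$ is a sequence of independent uniform digits, independent of $\K_\infty\vee\F_1$. We define $\tau$ as the number with these digits in the mixed radix $(2n_k)_{k\ge1}$. It is uniform on $(0,1)$, independent of $\K_\infty\vee\F_1$, and $\sigma(\tau)=\sigma(\iota,V)$.

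\step \emph{The drift.} Let $\Psi$ be the standard normal distribution function and $r_t^{k,i}$ the measure of $I_{k,i}\cap(t,\infty)$. We have
$$p_t^{k,i}:=\Q[U_{k,i}=1|\F_t]=\tfrac12+(\theta^{k,i}\cdot W)_t,$$
where $\theta^{k,i}\ge0$ vanishes outside $I_{k,i}$ and $\Q[\int(\theta^{k,i})^2dt]=\frac14$. While $r_t^{k,i}>0$, $p_t^{k,i}=\Psi(W_t^{k,i}/\sqrt{r_t^{k,i}})$.

By the classical formula for an enlargement with a finite partition \cite{Jeulin}, the drift of $W^{k,i}$ in its natural filtration enlarged with $U_{k,i}$ is
\begin{equation}\label{drift}
\alpha^{k,i}_t=\frac{\theta_t^{k,i}}{p_t^{k,i}}\ind_{\{U_{k,i}=1\}}-\frac{\theta_t^{k,i}}{1-p_t^{k,i}}\ind_{\{U_{k,i}=-1\}}=\ind_{I_{k,i}}(t)\,U_{k,i}\,h(r_t^{k,i},U_{k,i}W_t^{k,i}),
\end{equation}
where $h(r,x)=\partial_x\log\Psi(x/\sqrt r)$. Set $\alpha=\sum_k\alpha^{k,\iota_k}$. The terms have disjoint supports, and they do not involve $\mathbb K$.

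Since $\Q[\,|\alpha_t^{k,i}|\,|\F_t]=2\theta_t^{k,i}$ and $\iota$ is independent of $W$,
$$b_t:=\Q[\,|\alpha_t|\,|\F_t]=\sum_{k,i}\frac{2\theta^{k,i}_t}{n_k},\qquad\Q\Big[\int_0^\infty b_t^2dt\Big]=\sum_k\frac1{n_k}\le1.$$
Hence, for every $\ff$-predictable $J$,
\begin{equation}\label{Hprime}
\Q\Big[\int_0^\infty|J_t\alpha_t|dt\Big]\le\Q\Big[\int_0^\infty J_t^2dt\Big]^{1/2}.
\end{equation}
In particular the process $B=W-\int_0^\cdot\alpha_tdt$ is well defined.

\step \emph{Proof of (b).} Let $\beta$ be the drift (\ref{drift}) associated with the interval $(0,1)$ in place of $I_{k,i}$. It\^o's formula for $p\log p+(1-p)\log(1-p)$ gives $\Q[\int_0^1\beta^2dv]=2\log2$. By time change and scaling,
$$\Q\Big[\int\varphi(|\alpha_t^{k,i}|)dt\Big]=\Q\Big[\int_0^1\delta_k\,\varphi(\delta_k^{-1/2}|\beta_v|)dv\Big].$$
The integrand on the right is at most a constant times $1+\beta_v^2$, and it tends to $0$ with $\delta_k$. We fix $n_k\ge 2^k$ so large that this expectation is at most $2^{-k}$. This proves the first half of (b).

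The same scaling shows that each $\alpha^{k,i}$ is square integrable. A compact set disjoint from $C$ meets finitely many $I_k$, which gives the second half.

\step \emph{Independence.} Condition on $\iota$. The processes $W^k=W^{k,\iota_k}$ and $W^0=W-\sum_kW^k$ are independent Gaussian martingales. The process $B^k=W^k-\int_0^\cdot\alpha^{k,\iota_k}dt$ is a continuous martingale with deterministic bracket, in a filtration which contains $U_k$ at time $0$. So it has the law of $W^k$ and is independent of $U_k$.

Each pair $(B^k,U_k)$ is a function of $W^k$. It follows that $B=W^0+\sum_kB^k$ is a Brownian motion independent of $(\iota,U)$. The triple $(B,\iota,U)$ is independent of $\K_\infty$, and $\sigma(\iota,U)\vee\K_\infty=\sigma(\tau)\vee\K_\infty$. Hence $\tau$, $\K_\infty$ and $B$ are independent.

\step \emph{The filtration.} For $t<1$, the formula in (c) holds with $B$ in place of $\wW$, because $B=W$ on $[0,1]$ and $\tau$ is independent of $\F_1$. Let $t\ge1$, so that $\iota,V\in\G_t$.

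We have $\varepsilon_k=V_kU_k\in\G_{q_k+4^{-k}}$. The same pair $(q_k,\varepsilon_k)$ occurs for arbitrarily large indices, so that $\varepsilon_k\in\G_{q_k}$ by right-continuity. Thus $\K_q\subset\G_q$ for $q\in D$. If $t$ is a decreasing limit of points of $D$, then $\K_t\subset\G_t$ by right-continuity. Otherwise $\K_t$ is trivial or equals $\K_q$ for some $q\in D$ with $q\le t$, and the same inclusion holds. Also $U_k=\varepsilon_kV_k\in\G_{q_k}$, so $\alpha$ and $B$ are $\GG$-adapted. This proves $\G_t\supset\sigma(\tau)\vee\K_t\vee\F_t^B$.

Conversely, by (\ref{drift}), $W^k$ solves the pathwise equation
$$W^k_t=B_t^k+\int_0^t\ind_{I_{k,\iota_k}}(s)\,U_k\,h(r_s^{k,\iota_k},U_kW_s^k)\,ds,\qquad B^k=\ind_{I_{k,\iota_k}}\cdot B.$$
The function $h$ is smooth on $\{r>0\}$. So the solution is unique as long as $r^{k,\iota_k}>0$, and it is determined afterwards by continuity. Hence $W_t^k\in\sigma(\iota,U_k)\vee\F^B_t$, and $W^k_t=0$ if $t\le q_k$. As $W^0=B-\sum_kB^k$, we obtain $\F_t\subset\sigma(\tau)\vee\K_t\vee\F_t^B$.

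The filtration on the right is right-continuous, since conditional expectations factorize over its three independent components. Therefore it equals $\G_t$. In particular $B$ is a $\GG$-Brownian motion, so $B=\wW$ and (c) is proved.

\step \emph{Proof of (a).} For a bounded $\ff$-predictable $J$, $J\cdot W=J\cdot\wW+\int_0^\cdot J\alpha\,dt$. By (\ref{Hprime}), this identity extends to square integrable $J$, and then by localization to all $\ff$-local martingales. \ok

\begin{Cor}\label{fail}
In the models of Theorem \ref{model}, $(\mathcal H')$ holds and $\G_\tau=\G_{\tau-}$. Moreover:

(i) \mrp\ holds after $\tau$ if and only if $\mathbb K$ is trivial. Thus two random times can have the same Az\'ema supermartingale and the same drift operator, although only one of them has the representation property.

(ii) With $C=\{1\}$, it can happen that no finite-dimensional local martingale has the representation property in $\GG$.

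(iii) For any uncountable $C$, the same can happen while the splitting formula holds after $\tau$.
\end{Cor}

\proof By Proposition \ref{energy}, $\tau$ has a deflator. So $\G_\tau=\G_{\tau-}$, by the last part of the proof of Theorem \ref{global}, which does not use (D).

(i) By (c), a bounded $\mathbb K$-martingale starting at $0$ is a $\GG$-martingale orthogonal to $\wW$, and so it belongs to $\mathcal N$. If $\mathbb K$ is trivial, then after $\tau$ the filtration $\GG$ is generated by $\wW$ and an independent variable, and \mrp\ holds. In all cases $\Q[\tau>t|\F_t]=(1-t)^+$ and $\Gamma$ is given by (a).

(ii) For $t\ge1$, let $\K_t$ be generated by one uniform variable. Its bounded centered functions give infinitely many martingale jumps at time $1$ which are orthonormal given $\G_{1-}$. They cannot all be $\G_{1-}$-linear combinations of finitely many variables.

(iii) The set $C$ carries a diffuse probability $\mu$. Let $\mathbb K$ be generated by a sequence of independent Brownian motions run with the clock $\mu([0,t])$. These are infinitely many orthogonal martingales with the same nonzero bracket, so no finite-dimensional process represents them all. By (c), all $\GG$-martingales are continuous after $\tau$. The splitting formula then follows from (F3) and (F1). \ok

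\begin{rem}\rm
By (i), the $s\mathcal H$-measure condition cannot be removed from \cite[Theorems 4.2 and 5.1]{JS}. By (ii), one exceptional time is enough to defeat Theorem \ref{main}. By (b), the square in Corollary \ref{L2} cannot be replaced by any function of smaller growth. By (iii), in Theorem \ref{exact} (b) the countable set cannot be replaced by any uncountable closed subset of $[1,\infty)$.
\end{rem}

\begin{rem}\rm
The uniform law of $\tau$ is not essential. Given a diffuse law $\mu$ on $(0,\infty)$, take an independent integer $\nu$ with $\Q[\nu=n]=\mu((n-1,n])$. On $\{\nu=n\}$, carry out the construction with the time $1$ replaced by $n$, and apply to the resulting uniform variable the quantile function of $\mu(\cdot\,|(n-1,n])$. Then $\Q[\tau>t|\F_t]=\mu((t,\infty))$, and $(\mathcal H')$ holds, as one sees by first adding $\nu$ to the filtration. On $\{\nu=n\}$, the filtration $\GG$ is described by (c) from time $n$ on. So \mrp\ can fail after $\tau$ even with a constant default intensity.
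\end{rem}

\end{document}
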